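\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}

\def\RCAo{\mathsf{RCA_0}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\cO{\mathcal{O}}
\def\fm{\mathfrak{m}}
\def\IS{\mathrm{I}\Sigma}
\def\WO{\mathrm{WO}}
\def\HWF{\mathrm{HWF}}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\sz}{sz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{The strength of Ramsey-based termination over the real field}
\author{Claude}
\date{Autonomous unpublished manuscript}

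\begin{document}
\maketitle

\begin{abstract}
A Ramsey-based termination proof shows that every run of a program is a clique for some relation which has no infinite clique. We determine the strength of such proofs when the relation is given by polynomial inequalities.

Let $E$ be an $r$-ary relation on $\R^d$ with no infinite clique, definable in an o-minimal expansion of the real field, and let $m=\min(d,r-1)$. We prove that the height of the tree of $E$-cliques is smaller than the proof-theoretic ordinal of $\IS_m$. The bound is optimal for each dimension and for each arity, so the supremum of all these heights is $\varepsilon_0$. The running times which can be certified by semialgebraic relations of dimension $m$, or of arity $m+1$, are exactly those bounded by a provably total function of $\IS_m$. In particular, semialgebraic transition invariants yield primitive recursive bounds with no assumption about ranking functions.
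\end{abstract}

\section{Introduction}

The Termination Theorem of Podelski and Rybalchenko \cite{PR} reduces the termination of a program with transition relation $R$ to finding well-founded relations $R_1,\dots,R_k$ which together cover $R^+$. Its proof uses only that no $R_i$ has an infinite \emph{clique}, that is, an infinite sequence in which every term is related to every later one. Berardi and Steila \cite{BS} call such relations $H$-well-founded. By Ramsey's Theorem they are closed under finite unions, and the same holds for relations of any fixed arity.

Steila and Yokoyama \cite{SY} used Reverse Mathematics to find what a proof of this kind says about running time. Their bounds, like those of \cite{FFSS,BOS,Schmitz}, require for each $R_i$ a ranking function, or a bound on the length of its chains or cliques. The conservation theorem of Patey and Yokoyama \cite{PY} also gives bounds, provided that the $H$-well-foundedness of each $R_i$ has been proved in a weak theory. Some hypothesis is unavoidable, since the method is complete. In practice the restriction comes from the language in which the $R_i$ are written.

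In this paper we determine what the method can prove when that language is nonlinear real arithmetic and nothing is assumed about why the relations are $H$-well-founded. The answer follows the hierarchy of fragments of Peano Arithmetic. For a relation of arity $r$ on $\R^d$, the amount of induction involved is $\IS_m$ with
\[
 m=\min(d,r-1),
\]
whatever the degrees of the polynomials and the number of disjuncts. This holds in three senses, stated precisely in Section~\ref{sec:statements}.
\begin{itemize}
\item The tree of cliques has height below the ordinal of $\IS_m$. This part is valid in every o-minimal expansion of the real field, for instance with the exponential function.
\item $\RCAo+\IS^0_m$ proves that there is no infinite clique of rational points.
\item A program proved to terminate in this way runs within a time bound which is provably total in $\IS_m$.
\end{itemize}
Each of these is optimal for every fixed dimension and for every fixed arity. Thus binary invariants, which are those of the Termination Theorem, never lead beyond primitive recursion. One ternary relation in the plane already reaches Ackermann's function. All dimensions and arities together reach exactly the provably total functions of Peano Arithmetic.

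The upper bounds are the main work. In Section~\ref{sec:cauchy} we show that a clique in a non-archimedean field gives an infinite real clique, provided that definable functions converge along it. Section~\ref{sec:large} contains the combinatorics of large sets, in the tradition of Ketonen and Solovay \cite{KS}. In Section~\ref{sec:marked} we extract the required convergence from a large clique. Forcing a function to converge may cost one level of ordinal exponentiation. Each time it does, every point of the clique acquires a new order of magnitude, and a point with $d$ coordinates has room for only $d$ of them. In Section~\ref{sec:strength} we deduce the upper bounds and prove the lower bounds, and in Section~\ref{sec:programs} we return to programs.

The closest work on the geometric side concerns finite Ramsey numbers of semialgebraic relations \cite{CFPSS,BM,EMRS}. Our lower bound reads the label of a node of a tree from the slope between two leaves. This device is taken from Eli\'a\v{s}, Matou\v{s}ek, Rold\'an-Pensado and Safernov\'a \cite{EMRS}, who simplified a construction of Conlon, Fox, Pach, Sudakov and Suk \cite{CFPSS}. Here the tree has to be built while a descending sequence of ordinals is being read, and the relation has to exclude all infinite real cliques.

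\section{$H$-well-founded relations over the reals}\label{sec:statements}

\begin{definition}
Let $E\subseteq(\R^d)^r$. We say that $E$ has \emph{dimension} $d$ and \emph{arity} $r$.
\begin{itemize}
\item An \emph{$E$-clique} is a sequence $(a_i)$, repetitions allowed, such that $E(a_{i_1},\dots,a_{i_r})$ whenever $i_1<\dots<i_r$.
\item $E$ is \emph{$H$-well-founded} if there is no infinite $E$-clique in $\R^d$.
\item In that case the rank of a finite clique $s$ is $h(s)=\sup\{h(sa)+1: sa\text{ is a clique}\}$. The \emph{height} of $E$ is the rank of the empty clique.
\end{itemize}
\end{definition}

We write the earlier state first. A relation is \emph{semialgebraic} if it is a Boolean combination of polynomial inequalities with rational coefficients. Since finite unions preserve $H$-well-foundedness, a disjunctive invariant may be treated as a single relation.

\begin{example}
Consider the loop which repeats $(x,u):=(x-1/u,\,u+1)$ while $x\ge0$, with $u\ge1$. If $(x',u')$ comes after $(x,u)$, then $x'\le x-(u'-u)/u'$. So every run is a clique for
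\[
 (x\ge0\wedge x'\le x-\tfrac12)\ \vee\ (u+1\le u'\le 2u).
\]
Both disjuncts are $H$-well-founded, although the second is not well-founded.
\end{example}

Put $\omega_0(\alpha)=\alpha$ and $\omega_{m+1}(\alpha)=\omega^{\omega_m(\alpha)}$, and let $\WO(\alpha)$ say that there is no infinite descending sequence below $\alpha$. For $m\ge1$, the theory $\RCAo+\IS^0_m$ proves $\WO(\omega_m(k))$ for each natural number $k$, and it does not prove $\WO(\omega_m(\omega))$. For these facts and for provably total functions we refer to \cite{HP,FW}, and for second order arithmetic to \cite{Simpson}.

\begin{theorem}\label{thm:height}
\begin{enumerate}
\item Let $E$ be an $H$-well-founded relation of dimension $d\ge1$ and arity $r\ge2$, definable with parameters in an o-minimal expansion of the real field. Then the height of $E$ is smaller than $\omega_m(\omega)$, where $m=\min(d,r-1)$.
\item For all $m,k\ge1$ there are $H$-well-founded semialgebraic relations of height at least $\omega_m(k)$, one of dimension $m$, and one of arity $m+1$ and dimension $m+k-1$.
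\end{enumerate}
\end{theorem}

For a semialgebraic $E$, let $\HWF(E)$ be the sentence of second order arithmetic which says that there is no infinite $E$-clique in $\Q^d$.

\begin{theorem}\label{thm:rm}
For each $m\ge1$ the following schemes are equivalent over $\RCAo$.
\begin{enumerate}
\item $\HWF(E)$, for all $H$-well-founded semialgebraic $E$ of dimension $m$.
\item $\HWF(E)$, for all $H$-well-founded semialgebraic $E$ of arity $m+1$.
\item $\WO(\omega_m(k))$, for all natural numbers $k$.
\end{enumerate}
In particular $\RCAo$ proves $\HWF(E)$ for every binary $H$-well-founded semialgebraic $E$.
\end{theorem}

Let a deterministic program take $\tau(n)$ steps on input $n$. A \emph{certificate} for it consists of an $H$-well-founded semialgebraic relation $E$ and a primitive recursive $\pi:\N^2\to\Q^d$ such that $(\pi(n,i))_{i<\tau(n)}$ is an $E$-clique for every $n$. One may think of $\pi(n,i)$ as $d$ quantities measured in the $i$-th state, where states retain the input and a step counter.

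\begin{theorem}\label{thm:programs}
For each $m\ge1$ and each deterministic program, the following are equivalent.
\begin{enumerate}
\item It has a certificate of dimension $m$.
\item It has a certificate of arity $m+1$.
\item Its running time is bounded by a provably total function of $\IS_m$.
\end{enumerate}
\end{theorem}

\begin{remark}
It matters that $H$-well-foundedness refers to real points. Every recursive ordinal is the order type of a recursively enumerable set $A\subseteq\Q$. By Matiyasevich's theorem, $A$ is the set of values of $p/q$ on the integer solutions $(p,q,\bar w)$, with $q>0$, of a polynomial equation. Comparing $p/q$ on the solutions gives a binary semialgebraic relation whose integer cliques form a tree of the given height.
\end{remark}

\section{From Cauchy cliques to real cliques}\label{sec:cauchy}

Fix an o-minimal expansion $\mathcal R$ of the real field and a definable $E\subseteq(\R^d)^r$. After naming the parameters and passing to a reduct, we may assume that the language is countable and that $E$ is $\emptyset$-definable. Let $T$ be the theory of $\mathcal R$.

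We use the basic theory of o-minimality freely \cite{vdDbook}. In a model of $T$ the definable closure $\dcl(A)$ is an elementary substructure, and $\dcl$ is a pregeometry, whose dimension we call \emph{rank}. We write $K\langle c\rangle$ for $\dcl(K\cup\{c\})$. Norms of tuples are maximum norms.

\subsection{Tame extensions}

An extension $K\preceq N$ is \emph{tame} if every $u\in N$ bounded by an element of $K$ is infinitesimally close, relative to $K$, to some $\st u\in K$. We need two known results.

\begin{theorem}[van den Dries/Lewenberg {\cite[2.12]{DL}}]\label{thm:lift}
Let $F\models T$, let $\cO$ be the convex hull of an elementary substructure of $F$, and let $\fm$ be the maximal ideal of $\cO$. If $K\preceq N\preceq F$ and $K\subseteq\cO$, then there is $L$ with $K\preceq L\preceq N$, $L\subseteq\cO$ and $N\cap\cO\subseteq L+\fm$.
\end{theorem}

\begin{theorem}[Marker/Steinhorn \cite{MS}, van den Dries {\cite[\S1]{vdD}}]\label{thm:st}
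If $K\preceq N$ is tame and $B\subseteq N^n$ is definable in $N$, then the set $\st B$ of standard parts of $K$-bounded points of $B$ is definable in $K$, and $\dim\st B\le\dim B$.
\end{theorem}

\begin{lemma}\label{lem:adjoin}
With $\cO,\fm,K$ as in Theorem~\ref{thm:lift}, if $c\in\cO\setminus(K+\fm)$ then $K\langle c\rangle\subseteq\cO$.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:lift} with $N=K\langle c\rangle$. Since $c\in L+\fm$, we have $L\ne K$. Hence $L=N$ by the exchange property.
\end{proof}

The next lemma is close to known descriptions of definable types by directed families; see \cite{ATW}.

\begin{lemma}\label{lem:exhaust}
Let $K\preceq N$ be tame, let $A\subseteq N^n$ be definable in $N$, and let $D\subseteq K^n$ be definable in $K$. There is an increasing $K$-definable family $(D_t)_{t>0}$ whose union in $K$ is $A\cap D$, and such that $D_t(N)\subseteq A$ for all positive $t\in K$.
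\end{lemma}
\begin{proof}
We use induction on $e=\dim D$. The case of a finite $D$ is trivial, and the conclusion is preserved by finite unions of sets $D$. So we may assume that $D$ is a cell. After projecting $D$ and $A\cap D(N)$ bijectively onto suitable coordinates, we may assume that $n=e$.

The boundary $\partial A$ has dimension less than $e$, and by Theorem~\ref{thm:st} so does $\st\partial A$. By a further cell decomposition and the induction hypothesis, we may assume that $D$ is an open cell disjoint from $\st\partial A$.

Then $D^\sharp=\{u\in N^e:\st u\in D\}$ misses $\partial A$. Any two points of $D^\sharp$ are joined within $D^\sharp$ by an $N$-definable path. Indeed, each is joined to its standard part by a segment, and the standard parts are joined by a $K$-definable path in $D$. So $D^\sharp$ is disjoint from $A$ or contained in $A$. In the first case put $D_t=\emptyset$. In the second, let $D_t$ consist of the $u$ with $|u|\le t$ whose closed $1/t$-ball lies in $D$. Then $D_t(N)\subseteq D^\sharp$ for $t\in K$.
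\end{proof}

\subsection{A transfer principle}

\begin{definition}
Let $K\models T$ and let $(a_j)_{j\in\N}$ be a sequence in $K^d$.
\begin{itemize}
\item It is \emph{convergent over $K$} if $f(a_j)$ converges in $K$ for every $K$-definable $f:K^d\to[0,1]$.
\item It is \emph{$n$-Cauchy over $K$} if for every $K$-definable $f:(K^d)^n\to[0,1]$ and every positive $\epsilon\in K$ there is $J$ such that any two values $f(a_{j_1},\dots,a_{j_n})$ with $J<j_1<\dots<j_n$ differ by at most $\epsilon$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:transfer}
Suppose that some $K\models T$ contains an infinite $E$-clique which is convergent or $(r-1)$-Cauchy over $K$. Then there is an infinite $E$-clique in $\R^d$.
\end{proposition}
\begin{proof}
A \emph{funnel} is a decreasing definable family $G=(G_t)_{t>0}$ of nonempty sets. We write $\forall^Gy\,\theta$ for $\exists t>0\,\forall y\in G_t\,\theta$. Consider the condition
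\begin{equation}\label{eq:funnel}
 \forall^Gy_1\cdots\forall^Gy_r\;E(y_1,\dots,y_r).
\end{equation}
If it holds for a funnel in some model of $T$, then, by quantifying over the parameters of $G$, it holds for a funnel in $\mathcal R$. We can then choose $b_0,b_1,\dots\in\R^d$ successively so that every subsequence $\bar b$ of length $s\le r$ satisfies $\forall^Gy_{s+1}\cdots\forall^Gy_r\,E(\bar b,y_{s+1},\dots,y_r)$. At each step there are finitely many requirements, and all points of $G_t$ meet them when $t$ is large. This gives an infinite clique.

So it suffices to prove the following by induction on $r\ge1$, for all $K$ and all $K$-definable $E$. \emph{If $(a_j)$ is a clique as in the statement, then there are $K'\succeq K$ in which $K$ is cofinal, and a funnel $G$ in $K'$, such that \eqref{eq:funnel} holds and each $G_t$ contains all but finitely many $a_j$.} For $r=1$ take $G_t=E$.

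Let $r\ge2$. The clique is $1$-Cauchy under either hypothesis. Applying this to characteristic functions, we see that the $K$-definable sets containing almost all $a_j$ form a complete type. Let $c$ realize it, and put $N=K\langle c\rangle$. Theorem~\ref{thm:lift}, applied to the convex hull of $K$, gives $K\preceq L\preceq N$ with $K$ cofinal in $L$ and $L\preceq N$ tame.

Let the tuple $z$ be a basis of $L$ over $K$, and write $z=\zeta(c)$ with $\zeta$ bounded and $K$-definable. Given a positive $\epsilon\in K$, we have $|\zeta(a_i)-\zeta(a_j)|\le\epsilon$ for all large $i,j$, and hence $|\zeta(a_i)-z|\le\epsilon$ for all large $i$. Thus
\[
 \zeta(a_j)\longrightarrow z\quad\text{in }L.
\]
In the convergent case this forces $L=K$. Since $z$ is independent over $K$, it lies in the interior of every $K$-definable set which contains it, and every $K$-definable function is continuous at $z$.

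Apply Lemma~\ref{lem:exhaust} to $L\preceq N$, with $A=\{\bar u:E(\bar u,c)\}$ and $D=(L^d)^{r-1}$. Write the resulting sets as $D_{t,z}$, where the family $(D_{t,z'})_{t,z'}$ is $K$-definable. Put
\[
 P_{t,z'}=\{y: E(\bar u,y)\text{ for all }0<s\le t\text{ and }\bar u\in D_{s,z'}\},
 \qquad
 G_t=\bigcup_{|z'-z|<1/t}P_{t,z'}.
\]
The family $G$ is decreasing and $L$-definable. For $t\in K$ we have $c\in P_{t,\zeta(c)}$, because $D_{t,z}(N)\subseteq A$. Hence $a_j\in P_{t,\zeta(a_j)}\subseteq G_t$ for almost all $j$. By cofinality, every $G_t$ with $t\in L$ contains almost all $a_j$.

Let $\bar a$ be a subsequence of the clique of length $r-1$. Then $E(\bar a,c)$ holds, so $\bar a\in D_{t,z}$ for some $t\in K$. This is a $K$-definable condition on $z$. So there is $t'\ge t$ such that $\bar a\in D_{t,z'}$ whenever $|z'-z|<1/t'$, and then $E(\bar a,y)$ holds for all $y\in G_{t'}$. Therefore $(a_j)$ is a clique for the $L$-definable relation
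\[
 E_1(y_1,\dots,y_{r-1})\iff\forall^Gy\;E(y_1,\dots,y_{r-1},y).
\]

In the convergent case the clique is convergent over $L=K$. In the other case it is $(r-2)$-Cauchy over $L$. Indeed, an $L$-definable function into $[0,1]$ has the form $f(\bar y,z)$ for a $K$-definable $f$ into $[0,1]$. For $\bar a$ in $K$ we have $f(\bar a,z)=\lim_jf(\bar a,\zeta(a_j))$, and the hypothesis applies to $f(\bar y,\zeta(y))$.

The induction hypothesis for $E_1$ now gives $K'\succeq L$ and a funnel $G'$. The sets $G_t\cap G'_t$ form the required funnel, since passing to a smaller funnel preserves \eqref{eq:funnel}.
\end{proof}

\section{Large sets}\label{sec:large}

We identify ordinals below $\varepsilon_0$ with their Cantor normal forms. The natural sum is $\oplus$, and the norm is given by $\|0\|=0$ and $\|\omega^{\alpha_1}+\dots+\omega^{\alpha_n}\|=\sum_i(1+\|\alpha_i\|)$. An \emph{interval of exponent $\eta$} is one of the form $[\gamma,\gamma+\omega^\eta)$. If $\beta$ lies in it, the normal form of the difference between $\beta$ and $\gamma$ divides $[\gamma,\beta)$ into at most $\|\beta\|$ consecutive intervals. Their exponents are smaller than $\eta$ and have norm at most $\|\beta\|$. We call this \emph{splitting at $\beta$}.

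Put $2_0(x)=x$ and $2_{k+1}(x)=2^{2_k(x)}$.

\begin{definition}
A finite $X\subseteq\N$ is \emph{$(e,k)$-small} if there is a strictly decreasing $\rho:X\to\omega_e(k)$ with $\|\rho(x)\|\le2_k(x)$ for all $x\in X$.
\end{definition}

This property is primitive recursive and monotone in $k$, and it can be tested greedily. Given $e$ and $k$, the \emph{label} of $x\in X$ is the largest ordinal of norm at most $2_k(x)$ below the label of the preceding element, or below $\omega_e(k)$ if $x=\min X$. It depends only on $X\cap[0,x]$, and $X$ is $(e,k)$-small if and only if all its labels exist.

For the rest of this section $M$ is an $\aleph_1$-saturated model of $\IS_1$. All sets and functions are \emph{coded}, that is, finite in the sense of $M$, and $X$ consists of nonstandard numbers. For standard $e$, we call $X$ \emph{$e$-small} if it is $(e,k)$-small in $M$ for some standard $k$, and \emph{$e$-large} otherwise. We use three observations.
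\begin{itemize}
\item A set is $0$-large if and only if its size is nonstandard. By saturation it is then uncountable.
\item One standard $k$ serves for all members of a coded family of $e$-small sets. Indeed, the least suitable $k$ is a coded function on the family, so it attains its maximum.
\item The union of two $e$-small sets is $e$-small. To see this, assign to $x$ the natural sum of the latest labels of the two sets up to $x$, using $\omega_e(k)$ where there is none.
\end{itemize}

The first lemma is a quantitative Termination Theorem. Its proof follows the usual computation of the order type of a product \cite{JP,BG}.

\begin{lemma}\label{lem:path}
Let the pairs of an $e$-large set $X$ be colored with $n$ colors, $n$ standard. Then there is an $e$-large $Y\subseteq X$ all of whose consecutive pairs have the same color.
\end{lemma}
\begin{proof}
Otherwise all such monochromatic paths are $(e,k)$-small for one standard $k$. Let $\rho_i(x)$ be the least label of $x$ in a path of color $i$ ending at $x$, and let $\rho(x)=(\rho_1(x),\dots,\rho_n(x))$. If the pair $x<y$ has color $i$, then $\rho_i(y)<\rho_i(x)$. For $e=0$ this gives $|X|\le k^n$, a contradiction.

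Let $e\ge1$. A \emph{box} is a product of intervals of exponents $\eta_1,\dots,\eta_n$, and its weight is $\omega^{\eta_1\oplus\dots\oplus\eta_n}$. We go through $X$ in order and keep a list of boxes covering the vectors $\rho(y)$ not yet seen. Initially the list has the single box $\omega_e(k)\times\dots\times\omega_e(k)$. At $x$ we remove a box containing $\rho(x)$. For each $i$ we split its $i$-th side at $\rho_i(x)$, and we add the boxes obtained by replacing that side with one of the pieces. They cover every later $\rho(y)$ in the removed box.

The natural sum of the weights decreases at each step. It is below $\omega_e(k')$ for some standard $k'$, and after step $x$ its norm is at most
\[
 \bigl(1+(x+1)\,n\,2_k(x)\bigr)\bigl(1+n\,2_k(x)\bigr)\le2_{k+1}(x).
\]
So $X$ is $e$-small, a contradiction.
\end{proof}

The next two lemmas are the usual Erd\H{o}s--Rado tree argument, as in \cite{KS}.

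\begin{lemma}\label{lem:tree}
Let $X$ be $(e+1)$-large, and let $c(x,y)<2_k(x)$ for $x<y$ in $X$, with $k$ standard. Then there is an $e$-large $Y\subseteq X$ such that $c(x,y)=c(x,y')$ whenever $x<y<y'$ are in $Y$.
\end{lemma}
\begin{proof}
Build a tree with root $\min X$ in which a node $x$ has $2_k(x)$ slots for children. Insert the elements $y$ in order. Starting from the root, go from each node $x$ to its slot $c(x,y)$, until an empty slot is found. Every branch has the required homogeneity.

Suppose that all branches are $(e,k')$-small, with $k'\ge k$ standard. Give each node its label in its branch, and give each empty slot of a node with label $\beta$ the weight $\omega^\beta$. An insertion replaces one empty slot by finitely many of smaller weight. So the natural sum of the weights decreases, and it stays below $\omega_{e+1}(k')$. After the insertion of $y$ its norm is at most $(y+1)\,2_k(y)\,(1+2_{k'}(y))\le 2_{k'+1}(y)$. Thus $X$ is $(e+1)$-small, a contradiction.
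\end{proof}

\begin{lemma}\label{lem:diag}
Let $X$ be $m$-large, and let $\varphi$ map the coded subsets of $X$ to rationals of $M$ in $[0,1]$. There is a $0$-large $W\subseteq X$ such that
\[
 |\varphi(u\cup v)-\varphi(u\cup v')|\le 2m/x
\]
whenever $x\in W$, $u\subseteq W\cap[0,x]$, and $v,v'$ are $m$-element subsets of $W$ above $x$.
\end{lemma}
\begin{proof}
The case $m=0$ is trivial. For $m>0$, let $c(x,y)<2_3(x)$ code the list of the numbers $\lfloor x\,\varphi(u\cup\{y\})\rfloor$ for $u\subseteq X\cap[0,x]$. Take an $(m-1)$-large $Y$ from Lemma~\ref{lem:tree}, and put $\varphi'(u)=\varphi(u\cup\{\max Y\})$. Apply the induction hypothesis to $Y\setminus\{\max Y\}$ and $\varphi'$. This suffices, because $\varphi(u\cup v)$ is within $1/x$ of $\varphi'(u\cup v\setminus\{\max v\})$.
\end{proof}

\section{Marked cliques}\label{sec:marked}

Let $M$ be as in Section~\ref{sec:large}, and let $F\models T$ contain $M$ as an ordered subsemiring.

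\begin{definition}
A \emph{marked clique} is an $E$-clique $(a_x)_{x\in X}$ in $F^d$, indexed by a coded set $X\subseteq M$, with the following properties.
\begin{description}
\item[(M1)] Each $x\in X$ exceeds all elements of $\dcl(\{w\in X:w<x\}\cup\{a_w:w\le x\})$.
\item[(M2)] For every $F$-definable $f:(F^d)^n\to[0,1]$, with $n$ standard, some coded function with rational values in $[0,1]$ approximates $(x_1,\dots,x_n)\mapsto f(a_{x_1},\dots,a_{x_n})$ within $1/\max X$.
\end{description}
\end{definition}

\begin{proposition}\label{prop:marked}
If $E$ is $H$-well-founded, then the index set of every marked clique is both $(r-1)$-small and $d$-small.
\end{proposition}

By Proposition~\ref{prop:transfer}, this follows from Lemmas~\ref{lem:arity} and~\ref{lem:dim} below.

\subsection{Bounding by the arity}

\begin{lemma}\label{lem:arity}
Let $m\ge1$. A marked clique with $m$-large index set has an infinite subsequence which lies in some $K\preceq F$ and is $m$-Cauchy over $K$.
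\end{lemma}
\begin{proof}
The language is countable, so we can choose $\emptyset$-definable $f_n:(F^d)^n\to[0,1]$, for $n\ge m$, with the following property. For each $s$ and each $\emptyset$-definable $g:(F^d)^{s+m}\to[0,1]$ there is $n\ge s+m$ with
\[
 f_n(y_1,\dots,y_n)=g(y_1,\dots,y_s,y_{n-m+1},\dots,y_n).
\]
By (M2) and saturation there is one coded $\varphi$ such that, for all standard $n\ge m$ and all $x_1<\dots<x_n$ in $X$, the value $\varphi(\{x_1,\dots,x_n\})$ is within $1/\max X$ of $f_n(a_{x_1},\dots,a_{x_n})$. Take $W$ from Lemma~\ref{lem:diag}. Let $x_0<x_1<\cdots$ be its first $\omega$ elements, and let $K=\dcl\{a_{x_j}:j\in\N\}$.

A $K$-definable function $(K^d)^m\to[0,1]$ has the form $g(a_{x_0},\dots,a_{x_{s-1}},\bar y)$ with $g$ as above. Use the corresponding $n$ and $u=\{x_i:i<n-m\}$. For $j\ge n$, the values of the function on increasing tuples beyond $x_j$ differ by at most $(2m+2)/x_j$. By (M1), this is eventually smaller than any given positive element of $K$.
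\end{proof}

\subsection{Bounding by the dimension}

For a positive infinite $s\in F$, let $\cO_s$ be the convex hull of $\dcl\{s\}$ and let $\fm_s$ be its maximal ideal. By the monotonicity theorem, $s\le s'$ implies $\cO_s\subseteq\cO_{s'}$. Write $s\ll s'$ if $s'>\cO_s$. By (M1), $x\ll y$ for all $x<y$ in $X$.

\begin{lemma}\label{lem:dim}
A marked clique with $d$-large index set has an infinite subsequence which lies in some $K\preceq F$ and is convergent over $K$.
\end{lemma}
\begin{proof}
For $0\le t\le d$, a \emph{frame of depth $t$} consists of
\begin{itemize}
\item a $(d-t)$-large set $Y\subseteq X$;
\item a coded $\ell:Y\to X$ such that $\ell(y)\le y$ for all $y\in Y$, and $x<\ell(y)$ for all $x<y$ in $Y$;
\item $F$-definable functions $s_1,\dots,s_t:F^d\to F$ such that
\[
 \ell(y)\ll s_t(a_y)\ll\dots\ll s_1(a_y)\le y\qquad\text{for all }y\in Y.
\]
\end{itemize}
The set $X$ with $\ell(y)=y$ is a frame of depth $0$. Fix a frame of the greatest possible depth $t$.

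\begin{claim}
For every $(d-t)$-large $Z\subseteq Y$ and every $F$-definable $f:F^d\to[0,1]$, there are a $(d-t)$-large $Z'\subseteq Z$ and $z\in F$ with $|f(a_y)-z|\le7/\ell(y)$ for all $y\in Z'$.
\end{claim}

Let $v_y$ be the approximation to $f(a_y)$ given by (M2). Color the pairs $x<y$ of $Z$ according to whether $v_y-v_x$ lies in, above or below the interval $[-3/\ell(x),3/\ell(x)]$. Take $Z'$ from Lemma~\ref{lem:path}.

Suppose that $Z'$ has the first color. As $\ell$ at least doubles from one element to the next, $|v_y-v_{\max Z'}|\le6/\ell(y)$ for all $y\in Z'$. So the claim holds with $z=v_{\max Z'}$.

With either of the other colors $v_y$ is monotone on $Z'$, and therefore
\begin{equation}\label{eq:slow}
 |f(a_x)-f(a_y)|>1/\ell(x)\qquad\text{for all }x<y\text{ in }Z'.
\end{equation}
We show that this is impossible.

\emph{Case $t<d$.} Apply Lemma~\ref{lem:tree} to $Z'$ with $c(x,y)=\lfloor xv_y\rfloor$. We obtain a $(d-t-1)$-large set $\{w_0<\dots<w_n\}$. For $1\le i<n$ we have
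\[
 1/\ell(w_i)<|f(a_{w_i})-f(a_{w_n})|\le3/w_{i-1}.
\]
Put $s_{t+1}(a)=1/|f(a)-f(a_{w_n})|$, or $0$ where this is undefined. Then
\[
 w_{i-2}\ll s_{t+1}(a_{w_i})<\ell(w_i)\qquad(2\le i<n).
\]
Divide these $w_i$ into three sets according to $i\bmod 3$. One of the sets is $(d-t-1)$-large. Together with $\ell'(w_i)=w_{i-2}$ and $s_1,\dots,s_{t+1}$, it is a frame of depth $t+1$. This contradicts the choice of $t$.

\emph{Case $t=d$.} Let $b$ be a finite tuple over which $f,s_1,\dots,s_d$ are definable, and fix a standard $n$ greater than its length. Divide $Z'$ into $n$ consecutive blocks of nonstandard size. We choose $y_j$ in the $j$-th block, and models
\[
 K_j\subseteq\cO_{y_j}\cap\dcl(b,a_{y_1},\dots,a_{y_j})\quad\text{of rank }j(d+1).
\]
For $j=n$ this is a contradiction, since $\dcl(b,a_{y_1},\dots,a_{y_n})$ has rank less than $n+nd$.

Start from $K_0=\dcl(\emptyset)$, and suppose that $K_{j-1}$ is given. By \eqref{eq:slow}, for each $u\in K_{j-1}$ there is at most one $y\in Z'$ with $f(a_y)-u\in\fm_{\ell(y)}$. The model $K_{j-1}$ is countable and the $j$-th block is not. So the block contains some $y=y_j$ with $f(a_y)\notin K_{j-1}+\fm_{\ell(y)}$.

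We have $K_{j-1}\subseteq\cO_{\ell(y)}$. By Lemma~\ref{lem:adjoin}, adjoining $f(a_y)$ gives a model which is still contained in $\cO_{\ell(y)}$, and whose rank is greater by one. Now adjoin $s_d(a_y),\dots,s_1(a_y)$ in this order. Each new element $s$ exceeds the whole of the current model. So it raises the rank by one, and by Lemma~\ref{lem:adjoin} the resulting model lies in $\cO_s$. The last model is the required $K_j$. This proves the claim.

\medskip
Now construct $(d-t)$-large sets $Y=Y_0\supseteq Y_1\supseteq\cdots$ as follows. Put $x_j=\min Y_j$. Obtain $Y_{j+1}$ and $z_j$ by applying the claim to $Y_j\setminus\{x_j\}$ and to a function $f_j$ definable over $a_{x_0},\dots,a_{x_j},z_0,\dots,z_{j-1}$. By the usual bookkeeping we arrange that every function $F^d\to[0,1]$ definable over
\[
 N=\dcl\{a_{x_j},z_j:j\in\N\}
\]
occurs as some $f_j$.

Let $\cO$ be the set of $u\in F$ with $|u|\le x_j$ for some $j$. By (M1), $\cO$ is the convex hull of $\dcl\{x_j:j\in\N\}$, and it contains $\dcl\{a_{x_j}:j\in\N\}$. Theorem~\ref{thm:lift} gives $K\preceq N$ containing all the $a_{x_j}$, with $K\subseteq\cO$ and $N\cap\cO\subseteq K+\fm$.

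A $K$-definable function into $[0,1]$ is some $f_i$. Choose $z\in K$ with $z-z_i\in\fm$. For $j>i$ we get
\[
 |f_i(a_{x_j})-z|\le 7/\ell(x_j)+|z-z_i|\le8/x_{j-1}.
\]
Since $K\subseteq\cO$, the sequence $f_i(a_{x_j})$ converges to $z$ in $K$.
\end{proof}

\section{Heights and reverse mathematical strength}\label{sec:strength}

\subsection{From relations to ordinals}

In this subsection $E$ is $H$-well-founded and $m=\min(d,r-1)$.

\begin{proof}[Proof of Theorem~\ref{thm:height}.1]
Suppose that the height is at least $\omega_m(\omega)$. Enumerate the $\emptyset$-definable real-valued functions, and fix $k$. Put $\beta_0=\omega_m(k)$ and choose $a_0$ with $h(a_0)\ge\beta_0$.

Suppose that we have a clique $a_0\dots a_i$ of rank at least $\beta_i$, and natural numbers $x_0<\dots<x_{i-1}$. Choose a natural number $x_i$ larger than these, and larger than all values of the first $k$ functions on arguments taken from $x_0,\dots,x_{i-1}$ and the coordinates of $a_0,\dots,a_i$. If $\beta_i=0$, stop. Otherwise let $\beta_{i+1}$ be the largest ordinal below $\beta_i$ of norm at most $2_k(x_i)$, and choose $a_{i+1}$ so that the extended clique has rank at least $\beta_{i+1}$.

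The process stops, and the last $x_i$ has no label. So the set $X_k$ of the $x_i$ is not $(m,k)$-small. Take an ultraproduct over $k$ with respect to a nonprincipal ultrafilter. We obtain a marked clique whose index set is $m$-large, with $M$ and $F$ the ultrapowers of $\N$ and $\mathcal R$. This contradicts Proposition~\ref{prop:marked}.
\end{proof}

The \emph{size} $\sz(a)$ of a rational point is the maximum of $2$ and the absolute values of the numerators and denominators of its coordinates.

\begin{proposition}\label{prop:provable}
If $E$ is semialgebraic, then for some $k$ the theory $\IS_1$ proves:
\begin{itemize}
\item[$(S_k)$] Let $(a_x)_{x\in X}$ be a finite $E$-clique in $\Q^d$. Suppose that each $x\in X$ exceeds $w^k$ for all $w<x$ in $X$, and exceeds $\sz(a_w)^k$ for all $w\le x$ in $X$. Then $X$ is $(m,k)$-small.
\end{itemize}
\end{proposition}
\begin{proof}
Suppose not. A counterexample to $(S_{k+1})$ is a counterexample to $(S_k)$. So by compactness some $\aleph_1$-saturated $M\models\IS_1$ contains a single counterexample $(a_x)_{x\in X}$ for all standard $k$. In particular $X$ is $m$-large. Let $F$ be the field of real algebraic numbers of $M$. It is real closed, and its operations and order are $\Delta_1$ in $M$ \cite[II.9]{Simpson}. We check that the clique is marked, where $T$ is the theory of real closed fields.

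Property (M2) follows from quantifier elimination, which makes the comparison of $f(a_{x_1},\dots,a_{x_n})$ with a rational a $\Delta_1$ condition. For (M1), take an element of the definable closure in question. It is a root of a nonzero polynomial of standard degree over $\mathbb Z[\bar u]$, for a tuple $\bar u$ of standard length taken from the generators. Clear the denominators. The coefficients become integers of $M$ bounded by $\sz(\bar u)^n$, for some standard $n$. So the root is at most $1+\sz(\bar u)^n<x$.

This contradicts Proposition~\ref{prop:marked}.
\end{proof}

\subsection{From ordinals to relations}

A \emph{cube} is a closed ball for the maximum norm, with rational center and positive rational radius. We allow dimension $0$, where the only cube is the single point, with radius $1$.

\begin{definition}
A semialgebraic $E$ \emph{realizes} $\alpha$ if there is a primitive recursive map $B$ from nonempty finite descending sequences below $\alpha$ to cubes, with the following property. If $\alpha>\beta_0>\dots>\beta_n$ and $a_i\in B(\beta_0,\dots,\beta_i)$ for all $i\le n$, then $a_0,\dots,a_n$ is an $E$-clique. We also require that $\IS_1$ proves this for rational points.
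\end{definition}

Suppose that $E$ realizes $\alpha$. Taking the centers of the cubes, we see that $\HWF(E)$ implies $\WO(\alpha)$ over $\RCAo$. If $E$ is $H$-well-founded, induction on $\beta_n$ shows that the clique of centers has rank at least $\beta_n$, so $E$ has height at least $\alpha$.

Our induction needs a property stronger than $H$-well-foundedness. The \emph{$n$-windows} of an increasing sequence are its blocks of $n$ consecutive terms. Call an $r$-ary relation $E$ \emph{shift-free} if there are no $n\ge1$ and $\varphi:[\N]^n\to\R^d$ such that $E(\varphi(s_1),\dots,\varphi(s_r))$ whenever $s_1,\dots,s_r$ are the successive $n$-windows of an increasing sequence of length $n+r-1$. The case $n=1$ says that $E$ is $H$-well-founded.

Write a point of $\R^{d+1}$ as $p=(\xi(p),v(p))\in\R\times\R^d$. The \emph{slope} between two points is
\[
 \sigma(p,q)=\frac{v(q)-v(p)}{\xi(q)-\xi(p)}\in\R^d.
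\]

\begin{definition}
Let $E$ have dimension $d$ and arity $r\ge2$. The relation $E^\uparrow$, of dimension $d+1$ and arity $r+1$, holds of $p_0,\dots,p_r$ if
\begin{itemize}
\item $0\le\xi(p_0)<\dots<\xi(p_r)\le1$, and
\item if the gaps $\xi(p_i)-\xi(p_{i-1})$ strictly decrease with $i$, then $E(\sigma(p_0,p_1),\dots,\sigma(p_{r-1},p_r))$.
\end{itemize}
\end{definition}

If $E$ is semialgebraic, so is $E^\uparrow$.

\begin{lemma}\label{lem:shift}
If $E$ is shift-free, then so is $E^\uparrow$.
\end{lemma}
\begin{proof}
Suppose that $\varphi:[\N]^n\to\R^{d+1}$ is a counterexample for $E^\uparrow$. The three $n$-windows of an $(n+2)$-element set give three points with increasing $\xi$, and hence two gaps. Color the set according to whether the second gap is smaller than the first, and take an infinite homogeneous set $H$.

The $n$-windows of $H$ give an infinite increasing sequence in $[0,1]$, whose gaps cannot be nondecreasing. So on $H$ the second gap is always smaller. Then
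\[
 \{i_0<\dots<i_n\}\mapsto\sigma\bigl(\varphi(\{i_0,\dots,i_{n-1}\}),\varphi(\{i_1,\dots,i_n\})\bigr),
\]
defined on $[H]^{n+1}$, is a counterexample for $E$.
\end{proof}

\begin{lemma}\label{lem:step}
If $E$ realizes $\alpha$, then $E^\uparrow$ realizes $\sup_{\delta<\alpha}\omega^\delta$.
\end{lemma}
\begin{proof}
While reading $\beta_0>\beta_1>\cdots$ we grow an ordered tree. Each node $\nu$ carries a cube $C_\nu\subseteq\R^{d+1}$. A node is either a \emph{leaf} or an \emph{inner node}, and an inner node also carries an interval of ordinals. An inner node has no children until it is \emph{opened}. The root is an inner node with cube $[0,1]^{d+1}$ and interval $[0,\omega^\delta)$, where $\delta<\alpha$ is least such that $\beta_0<\omega^\delta$.

The exponents of the intervals will decrease along branches. So for an inner node $\nu$, the realization of $\alpha$ assigns a cube $L_\nu\subseteq\R^d$ to the sequence of exponents from the root to $\nu$. We maintain the following invariant. The intervals of the unopened inner nodes to the right of the latest leaf partition the ordinals below the latest ordinal read, with higher intervals further to the left.

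On reading $\beta$, open the one of these nodes whose interval contains $\beta$, or the root at the first step. Call it $\nu$, and split its interval at $\beta$. Give $\nu$ the children $\nu_0,\dots,\nu_n$, from left to right. Here $\nu_0$ is a leaf, and $\nu_1,\dots,\nu_n$ are inner nodes which carry the pieces, from the highest to the lowest. This preserves the invariant, and leaves are created from left to right.

Let $C_\nu$ have center $c$ and radius $\rho$, and let $L_\nu$ have center $\lambda$ and radius $\rho'$. Put
\[
 \epsilon=\frac{\rho}{4^{n+1}(1+|\lambda|)},\qquad
 \theta=\frac{\epsilon\,\min(1,\rho')}{10(1+|\lambda|)}.
\]
Let $C_{\nu_i}$ have center $c+4^i\epsilon\,(1,\lambda)$ and radius $\theta$, and output $C_{\nu_0}$. These cubes lie in $C_\nu$. For $p\in C_{\nu_i}$, and for $q\in C_{\nu_j}$ with $j>i$, direct estimates give
\begin{gather}
 0<\xi(p)-\xi(c)\le\rho/2,\label{eq:a}\\
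 \xi(q)-\xi(p)\ge3\cdot4^i\epsilon-2\theta\ge\xi(p)-\xi(c),\label{eq:b}\\
 |\sigma(p,q)-\lambda|\le2\theta(1+|\lambda|)/\epsilon\le\rho',\quad\text{so that }\sigma(p,q)\in L_\nu.\label{eq:c}
\end{gather}

Choose a point in each output cube, and identify it with its leaf. By \eqref{eq:a} and \eqref{eq:b}, $\xi$ increases along these points. Let $p,q,q'$ be three of them in order. Let $\nu$ be the last common ancestor of $p$ and $q$, with $c$ and $\rho$ as above, and let $\nu_j$ be the child of $\nu$ leading to $q$.

Suppose that $q'$ is not a descendant of $\nu_j$. If it is a descendant of $\nu$, then \eqref{eq:b} gives $\xi(q')-\xi(q)\ge\xi(q)-\xi(c)$. If not, then $\xi(q')\ge\xi(c)+\rho$, and \eqref{eq:a} gives the same inequality. In both cases $\xi(q')-\xi(q)>\xi(q)-\xi(p)$. Hence, when the gap decreases, the last common ancestor of $q$ and $q'$ is a proper descendant of $\nu$.

Now let $p_0,\dots,p_r$ be a subsequence with decreasing gaps. The last common ancestors of its consecutive pairs move strictly down one branch, and by \eqref{eq:c} the slopes lie in the corresponding cubes $L_\nu$. So the slopes form a subsequence of an $E$-clique, and $E^\uparrow(p_0,\dots,p_r)$ holds.

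The construction is primitive recursive. For rational points the slopes are rational, and the verification uses only induction for primitive recursive conditions, so it can be carried out in $\IS_1$.
\end{proof}

\begin{proposition}\label{prop:lower}
For all $m,k\ge1$, the ordinal $\omega_m(k)$ is realized by an $H$-well-founded semialgebraic relation of dimension $m$, and by one of arity $m+1$ and dimension $m+k-1$.
\end{proposition}
\begin{proof}
The empty relation of arity $k+2$ on $\R^0$ is shift-free and realizes $k+1$. Applying Lemmas~\ref{lem:shift} and~\ref{lem:step} $m$ times gives the first relation.

For the second, consider on $\R^k$ the relation
\[
 D_k(a,b)\iff\bigvee_{i<k}\bigl(a_i\ge-1\wedge b_i\le a_i-\tfrac12\bigr).
\]
It realizes $\omega^k$: to a sequence ending in $\omega^{k-1}n_{k-1}+\dots+n_0$ assign the cube of radius $1/4$ around $(n_0,\dots,n_{k-1})$. It is also shift-free. Indeed, given a counterexample $\varphi$, color each $(n+1)$-element set by a disjunct which holds of its two windows. The windows of an infinite homogeneous set would give an infinite chain in one disjunct, which is well-founded. Now apply the two lemmas $m-1$ times.
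\end{proof}

This proves Theorem~\ref{thm:height}.2.

\begin{proof}[Proof of Theorem~\ref{thm:rm}]
By Proposition~\ref{prop:lower}, each of (1) and (2) implies (3). Conversely, assume (3), and let $E$ be as in (1) or (2). We may suppose that its arity is at least $2$, since an $H$-well-founded unary relation is empty. Take $k$ from Proposition~\ref{prop:provable}, and reason in $\RCAo$. Given an infinite rational clique, define by primitive recursion indices $x_0<x_1<\cdots$ for its points which satisfy the hypothesis of $(S_k)$. Then every $x_i$ has a label. The labels form an infinite descending sequence below $\omega_m(k)$, a contradiction.
\end{proof}

\begin{remark}
Taking $k=1$ in Proposition~\ref{prop:lower} gives a relation of dimension $m$ and arity $m+1$ which realizes $\omega_m(1)=\omega_{m-1}(\omega)$. We may add dummy coordinates and arguments to it. Hence for \emph{every} $d$ and $r$ with $m=\min(d,r-1)\ge2$, the theory $\RCAo+\IS^0_m$ proves $\HWF(E)$ for all $H$-well-founded semialgebraic $E$ of dimension $d$ and arity $r$, and $\RCAo+\IS^0_{m-1}$ does not. The first case is the ternary relation $D_1^\uparrow$ in the plane, for which $\HWF$ implies $\WO(\omega^\omega)$.
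\end{remark}

\section{Bounds for termination}\label{sec:programs}

\begin{proposition}\label{prop:length}
Let $E$ be an $H$-well-founded semialgebraic relation of dimension $d\ge1$ and arity $r\ge2$, let $m=\min(d,r-1)$, and let $g$ be primitive recursive. There is a provably total function $b$ of $\IS_m$ such that every rational $E$-clique with $\sz(a_i)\le g(n,i)$ for all $i$ has length at most $b(n)$.
\end{proposition}
\begin{proof}
Take $k$ from Proposition~\ref{prop:provable}. Define $x_0<x_1<\cdots$, primitive recursively in $n$, so that $x_i>x_j^k$ for $j<i$ and $x_i>g(n,j)^k$ for $j\le i$. Let $b(n)$ be the least $i$ such that $x_i$ has no label. The theory $\IS_m$ proves that $b$ is total, since it excludes infinite primitive recursive descending sequences below $\omega_m(k)$. A clique of length $b(n)+1$ would contradict $(S_k)$.
\end{proof}

The provably total functions of $\IS_1$ are the primitive recursive ones. So in the setting of the Termination Theorem we obtain the following. The program may be nondeterministic, and no bounds for the $R_i$ are assumed.

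\begin{corollary}
Let $R$ be a transition relation on $\Q^d$ such that the size of each successor of $a$ is bounded by a primitive recursive function of $\sz(a)$. Suppose that $R^+\subseteq R_1\cup\dots\cup R_k$, where each $R_i$ is semialgebraic and is well-founded, or just $H$-well-founded, on $\R^d$. Then the length of the runs from $a$ is bounded by a primitive recursive function of $\sz(a)$.
\end{corollary}
\begin{proof}
The union of the $R_i$ is $H$-well-founded by Ramsey's Theorem, and the runs are cliques for it. Apply Proposition~\ref{prop:length} with $r=2$, where $g$ iterates a monotone bound on the size of successors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:programs}]
Each of (1) and (2) implies (3), by Proposition~\ref{prop:length} with $g(n,i)=\sz(\pi(n,i))$.

Assume (3). Every provably total function of $\IS_m$ is eventually dominated by a Hardy function $H_\alpha$ with $\alpha<\omega_m(k)$ for some $k$ \cite{FW}. So we can choose such an $\alpha$, and a constant $c$, for which the descent
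\[
 \alpha>\alpha[n+c]>\alpha[n+c][n+c+1]>\cdots
\]
along fundamental sequences has at least $\tau(n)$ terms for every $n$. Its $i$-th term is primitive recursive in $(n,i)$. Take either of the relations of Proposition~\ref{prop:lower} realizing $\omega_m(k)$. Let $\pi(n,i)$ be the center of the cube assigned to the first $i+1$ terms, or the origin if the descent has ended. This is a certificate.
\end{proof}

\section{Open Questions}

Theorem~\ref{thm:height} gives the exact supremum of the heights when one of $d$ and $r$ is fixed and the other varies. When both are fixed, our results place it between $\omega_{m-1}(\omega)$ and $\omega_m(\omega)$.

\begin{question}
What is the supremum of the heights for fixed $d$ and $r$? In particular, is it smaller than $\omega_m(\omega)$?
\end{question}

The number $k$ in Proposition~\ref{prop:provable} can be found by searching for a proof of $(S_k)$, but the compactness argument gives no estimate for it.

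\begin{question}
Is there an elementary bound for $k$ in terms of a formula defining $E$? Can the exact height of an $H$-well-founded semialgebraic relation be computed from such a formula?
\end{question}

\end{document}
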